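# Post hoc inference in high dimension via a central limit theorem for sorted test statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post hoc bounds on false positives are obtained by controlling the joint error rate (JER), which depends on the joint law of all the sorted null statistics. We show that this law can be learned from $n$ observations of $m$ arbitrarily dependent variables, with $m$ exponentially large and without any symmetry assumption. Under a marginal sub-Gaussian condition, the sorted $t$-statistics can be coupled with their Gaussian and bootstrap counterparts, uniformly over all $m$ ranks. The three laws have the same JER-controlling thresholds up to a shift of order $(\log^3(mn)/n)^{1/4}$, whatever the number of thresholds. With such a shift, bootstrap calibration controls the JER and matches an oracle that knows the distribution of the errors. The results cover every fixed template, the data-dependent balanced template, and closed testing with any symmetric monotone local test. For the linear template we reach $\log m=o(n^{1/3})$, up to a logarithmic factor.

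## 1 Introduction

A post hoc bound is a data-dependent function $V$ such that, with probability at least $1-\alpha$, every set $R$ of hypotheses contains at most $V(R)$ true nulls. The user may then select $R$ after looking at the data. Such bounds go back to Genovese and Wasserman (2006), Meinshausen (2006) and Goeman and Solari (2011). Blanchard, Neuvial and Roquain (2017; BNR below) derive them from thresholds $u_1,\dots,u_K$ for which
$$\mathrm{JER}=\mathbb P(\exists k\le K:\ \text{the $k$-th largest null statistic exceeds }u_k)\le\alpha .$$
Large ranks matter here, since a false discovery proportion of 10% in $R$ is certified by ranks $k$ up to about $|R|/10$.

Adapting the thresholds to dependence requires the joint law of the sorted null statistics. It has been obtained in three ways. It may be assumed known (BNR). It may be recovered from an invariance property, such as symmetry of the errors (BNR; Hemerik et al., 2019). It may be estimated by the bootstrap, which Davenport et al. (2022) justify for fixed $m$ as $n\to\infty$. This leaves out the usual situation in genomics and brain imaging, where the distribution is unknown, no invariance is guaranteed, and $m\gg n$. The Simes inequality does not fill the gap: it is not known in general even for two-sided Gaussian tests (Zhang, 2026).

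For $K=1$, Chernozhukov et al. (2013) showed that the bootstrap works with exponentially many arbitrarily dependent statistics. The error bound $(\log^5(mn)/n)^{1/4}$ of Chernozhukov et al. (2022) has recently been improved to $n^{-1/2}$ up to logarithms (Chernozhukov et al., 2026; Lopes and Masini, 2026). For the $k$-th largest statistic, Ding et al. (2025) obtain $k^2(\log^5(mn)/n)^{1/4}$; see also Kozbur (2021) and Song and Feng (2026). That bound is void once $k\ge n^{1/8}$. There are two obstacles to going further. The usual smoothing of the $k$-th order statistic runs over $\binom mk$ subsets. Moreover, order statistics of high rank can be so concentrated that no Berry–Esseen bound holds.

Our contributions are as follows.

- We prove Gaussian and bootstrap approximations for all order statistics jointly, with errors that do not depend on the ranks (Theorems 3.1 and 3.2).
- We deduce JER control and an oracle inequality under arbitrary dependence, for any $K\le m$ (Theorem 4.1). We also treat general closed testing, and transfer post hoc bounds from the Gaussian model to non-Gaussian data (Corollaries 4.2 and 4.3).
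- We cover the balanced template under unknown dependence, which BNR left open, and show that taking $K=m$ costs little (Proposition 5.1). For the linear template we reach a nearly optimal range of dimensions (Theorem 5.2).

The proofs combine two devices. First, we smooth an order statistic by the root of a logistic counting equation. This root is the Fermi–Dirac chemical potential, also used for soft top-$k$ selection (Amos et al., 2019), and we show that its derivative bounds are free of $k$. Second, we absorb the interpolation error into a shift of the thresholds, so that no anti-concentration is needed. We also use the locally stable derivative bounds of Chernozhukov et al. (2013), a randomized Lindeberg scheme in the spirit of Deng and Zhang (2020), and the Beta multipliers of Koike (2021).

Section 2 gives the setting and Section 3 the approximation theorems. Section 4 treats calibration, Section 5 treats two templates, and Section 6 discusses limitations. Proofs are in the appendices.

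## 2 JER control and model assumptions

### 2.1 Model

We observe i.i.d. vectors $X_1,\dots,X_n\in\mathbb R^m$, with $m\ge2$ and $n\ge3$. They have mean $\mu$, variances $\sigma_i^2>0$ and correlation matrix $\Sigma$. The set of true nulls is $\mathcal H_0=\{i:\mu_i=0\}\subset\mathbb N_m=\{1,\dots,m\}$. Our only distributional assumption concerns the marginals of $\xi_{ij}=(X_{ij}-\mu_i)/\sigma_i$:
$$\mathbb E\exp(\xi_{ij}^2/B^2)\le2\qquad\text{for all }i\in\mathbb N_m. \tag{SG}$$
This forces $B\ge1$. The matrix $\Sigma$ may be singular. We put
$$L=\log(mn),\qquad \delta=(mn)^{-4},\qquad \varepsilon_n=B\Big(\frac{L^3}{n}\Big)^{1/4},\qquad \varepsilon_n'=\Big(\frac{B^4L^{9/2}}{n}\Big)^{1/7}.$$
The letters $c,C$ denote positive universal constants, whose values may change unless they are numbered. Throughout, we assume $\varepsilon_n\le c_0$ for a small enough universal $c_0$. In particular, $n$ is large and $L^3\le n$.

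Let $\hat\sigma_i^2=n^{-1}\sum_j(X_{ij}-\bar X_i)^2$. The test statistics are $T_i=\sqrt n\bar X_i/\hat\sigma_i$, and ratios with a zero denominator are set to $0$. We compare three random vectors.

- The centered statistics $T^\circ_i=\sqrt n(\bar X_i-\mu_i)/\hat\sigma_i$, which equal $T_i$ on $\mathcal H_0$.
- The Gaussian vector $Z\sim\mathcal N(0,\Sigma)$.
- A bootstrap vector $T^*$, built from the residual vectors $r_j=((X_{ij}-\bar X_i)/\hat\sigma_i)_i$. It is either $n^{-1/2}\sum_je_jr_j$, with i.i.d. random signs or standard normal $e_j$, or $n^{-1/2}$ times the sum of $n$ residual vectors drawn with replacement.

Probabilities for $T^*$ are always conditional on the data.

### 2.2 Reference families

For $A\subset\mathbb N_m$, let $|x|_{(k:A)}$ be the $k$-th largest of the $|x_i|$, $i\in A$, and write $|x|_{(k)}$ when $A=\mathbb N_m$. A threshold vector is any $u\in(-\infty,+\infty]^m$; a family of size $K$ has $u_k=+\infty$ for $k>K$. For a random vector $U$, define
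$$J_U(A,u)=\mathbb P\big(\exists k\le|A|:\ |U|_{(k:A)}>u_k\big).$$
We write $J_\circ$ and $J_*$ when $U=T^\circ$ and $U=T^*$.

A threshold vector gives the reference family $R_k=\{i:|T_i|>u_k\}$ and the bound
$$\overline V(R)=\min_k\big(|R\setminus R_k|+k-1\big)\wedge|R| .$$
By Proposition 2.1 of BNR, $|R\cap\mathcal H_0|\le\overline V(R)$ holds for all $R$ exactly when $|R_k\cap\mathcal H_0|<k$ for all $k$. The JER is the probability that this fails. For deterministic $u$ it equals $J_\circ(\mathcal H_0,u)$.

## 3 Approximation of the sorted statistics

Appendix B defines an event $\Omega_0$, depending only on the data, with $\mathbb P(\Omega_0)\ge1-\delta$. From now on, **$U$ and $U'$ denote any two of $T^\circ$, $Z$ and $T^*$**, where $T^*$ is considered for a sample in $\Omega_0$.

**Theorem 3.1.** *For every $A\subset\mathbb N_m$ and every threshold vector $u$:*

*(i) $J_{U'}(A,u+C_1\varepsilon_n)\le J_U(A,u)+\delta$;*

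*(ii) if $J_U(A,u)\le a$ for some $a\in[(mn)^{-3},1/2]$, then $J_{U'}(A,u+C_1\varepsilon_n)\le a-\delta$.*

Thus thresholds that are valid for one of the three laws become valid for the others, at the same level, after a shift by $C_1\varepsilon_n$. The shift vanishes when $B$ is bounded and $\log m=o(n^{1/3})$. For thresholds $u_k\le C\sqrt L$, it changes the $p$-value thresholds $2\bar\Phi(u_k)$ by a relative amount $O(B(L^5/n)^{1/4})$.

At a slower rate, the whole sorted vector can be approximated.

**Theorem 3.2.** *Assume $\varepsilon'_n\le c_0$. For every $A\subset\mathbb N_m$, the sorted vectors of $U$ and $U'$ can be coupled so that*
$$\mathbb P\Big(\max_{k\le|A|}\big|\,|U|_{(k:A)}-|U'|_{(k:A)}\big|>C_2\varepsilon'_n\Big)\le\delta .$$

*Remark 3.3 (sorting and shifting are both necessary).* Let $n$ be odd and let $m\in[n^2,2n^2]$ be a power of two. Let $X_j$ be uniform over the $2m$ signed columns of a Hadamard matrix. Then $\Sigma=I$ and (SG) holds with $B=2$.

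The vector $T^\circ$ takes at most $(2m)^n$ values. Under any coupling, therefore,
$$\mathbb P(\|T^\circ-Z\|_\infty\le1)\le(2m)^n\,\mathbb P(|Z_1|\le1)^m\to0 .$$
So Theorem 3.2 fails without sorting.

Moreover, with probability tending to one, $|T^\circ|_{(m)}\ge n^{-1/2}$ while $|Z|_{(m)}<n^{-1/2}/2$. So Theorem 3.1 fails without a shift.

## 4 Methodology for adaptive JER control

### 4.1 Single-step and step-down calibration

Following BNR, a *template* is a map $\lambda\in[0,1]\mapsto u(\lambda)$ such that each $u_k(\cdot)$ is nonincreasing and left-continuous, with $u_k(0)=+\infty$. Given a possibly data-dependent template $\hat u$ and a margin $\varepsilon>0$, define
$$\hat\lambda(A)=\max\{\lambda:\ J_*(A,\hat u(\lambda)+\varepsilon)\le\alpha\},\qquad \hat v(A)=\hat u(\hat\lambda(A))+2\varepsilon .$$
The single-step procedure uses the thresholds $\hat v(\mathbb N_m)$. The step-down procedure starts from $A^{(0)}=\mathbb N_m$ and iterates
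$$A^{(j)}=\{i:|T_i|\le\hat v_1(A^{(j-1)})\}.$$
It uses $\hat v(\hat A)$, where $\hat A$ is the limit of this decreasing sequence.

For a deterministic template $u$, an oracle knowing the exact law of $T^\circ$ would use
$$\lambda^\circ(A)=\max\{\lambda:J_\circ(A,u(\lambda))\le\alpha\}.$$

**Theorem 4.1.** *Let $\alpha\in[1/n,1/2]$. Suppose that, on $\Omega_0$, $u(\lambda)-\rho\le\hat u(\lambda)\le u(\lambda)+\rho$ for all $\lambda$, where $u$ is a deterministic template. Let $\varepsilon\ge C_1\varepsilon_n+2\rho$. Then:*

*(i) the single-step and step-down procedures have $\mathrm{JER}\le\alpha$;*

*(ii) on $\Omega_0$, simultaneously for all $A\subset\mathbb N_m$, we have $\hat\lambda(A)\ge\lambda^\circ(A)$ and $\hat v(A)\le u(\lambda^\circ(A))+3\varepsilon$.*

For a deterministic template, take $\rho=0$. There is no condition on its shape or size.

### 4.2 Beyond templates

Admissible post hoc bounds arise from closed testing (Goeman et al., 2021), whose local tests need not be of template form. For each nonempty $A$, let $G_A:\mathbb R^A\to\mathbb R$ be measurable, symmetric and nondecreasing. Let $\hat c_A$ be the bootstrap $(1-\alpha)$-quantile of $G_A(|T^*_A|-\varepsilon)$. Reject $A$ when $G_A(|T_A|-2\varepsilon)>\hat c_A$, and never reject the empty set.

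**Corollary 4.2.** *Let $\alpha\in[1/n,1/2]$, $\varepsilon'_n\le c_0$ and $\varepsilon\ge C_2\varepsilon'_n$. Then*
$$V(R)=\max\{|R\cap A|:A\text{ is not rejected}\}$$
*is a post hoc bound at level $\alpha+2\delta$. On $\Omega_0$, every $\hat c_A$ is at most the $(1-\alpha+\delta)$-quantile of $G_A(|T^\circ_A|)$.*

The next result justifies the common practice of designing procedures for Gaussian $z$-scores. Let $V(z;R)$ be a measurable function of $z\in[0,\infty)^m$ that is nonincreasing in each $z_i$ and unchanged by relabelling the hypotheses.

**Corollary 4.3.** *Assume $\varepsilon'_n\le c_0$. Suppose that $V(|\theta+Z|;\cdot)$ is a post hoc bound at level $\alpha$ for every $\theta\in\mathbb R^m$, the nulls being $\{i:\theta_i=0\}$. Then $V((|T|-C_2\varepsilon'_n)_+;\cdot)$ is a post hoc bound at level $\alpha+\delta$.*

## 5 Application: two templates

### 5.1 Balanced template

Let $q^U_k(\lambda)=\sup\{v:\mathbb P(|U|_{(k)}>v)\ge\lambda\}$, abbreviated to $q_k^\circ$ and $q^*_k$ for $T^\circ$ and $T^*$. The balanced template of size $K=m$ is
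$$\hat u_k(\lambda)=q_k^*(\lambda\wedge\tfrac12)\ \text{ if }\lambda>(mn)^{-2},\qquad \hat u_k(\lambda)=+\infty\ \text{ otherwise}.$$
It is built from the same data that it is applied to. For this reason the randomization argument of BNR (Section 6.2) does not cover it.

**Proposition 5.1.** *Let $\alpha\in[1/n,1/2]$ and $3C_1\varepsilon_n\le\varepsilon\le1$. With the balanced template, the single-step and step-down procedures have $\mathrm{JER}\le\alpha$. On $\Omega_0$, their thresholds $\hat v$ satisfy*
$$\hat v_k\le q_k^\circ\big(c\,\alpha\varepsilon/\sqrt L\big)+3\varepsilon\qquad\text{for all }k\le m .$$

Any deterministic thresholds with JER at most $\alpha$ under the complete null satisfy $u_k\ge q^\circ_k(\alpha')$ for all $\alpha'>\alpha$. So one procedure competes, at every rank, with an oracle that spends its whole level on that rank. Apart from the margin, the price is a factor of order $\sqrt L/\varepsilon$ in the level. This bounds what can be gained by tuning $K$, a question raised in Section 8.1 of BNR.

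### 5.2 Linear template

The linear template of size $m$ is defined by $2\bar\Phi(u_k(\lambda))=\lambda k/m$. For this template, a relative change of $o(1)$ in the $p$-value thresholds suffices in a wider range of dimensions.

**Theorem 5.2.** *Let $0<\eta\le1/2$ and $n\ge C_3B^4L^3\eta^{-8}\log^7(L/\eta)$. For all $A$ and all $\lambda\le1/2$,*
$$J_{U'}\big(A,u((1-\eta)\lambda)\big)\le J_U(A,u(\lambda))+\eta. \tag{1}$$
*Let $\tilde\lambda(A)=\max\{\lambda\le1/2:J_*(A,u(\lambda))\le\alpha\}$. The single-step and step-down procedures based on $\hat v(A)=u((1-\eta)\tilde\lambda(A))$ have $\mathrm{JER}\le\alpha+\eta+\delta$.*

For bounded $B$, one can let $\eta\to0$ whenever $\log m=o(n^{1/3}/\log^{7/3}n)$. The exponent $1/3$ is the natural limit for Gaussian calibration. Beyond it, skewness distorts the relevant tail probabilities by an unbounded factor, even for independent coordinates (Liu and Shao, 2014).

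## 6 Discussion

**The margin.** The finite-sample statements require a margin that depends on $B$ and on universal constants that we have not computed. In an asymptotic use of Theorem 4.1 with a fixed or balanced template, any $\varepsilon\to0$ with $\varepsilon/\varepsilon_n\to\infty$ will do. We do not know whether the margin can be dropped for the linear template. We have treated the exact bootstrap law and have not analysed Monte Carlo error.

**The rate.** For $K=1$, Theorem 3.1 is weaker than the recent $n^{-1/2}$ bounds for maxima. Its point is uniformity over all ranks. The smallest possible shift lies between the order $n^{-1/2}$ of Remark 3.3 and $\varepsilon_n$, and we have not determined it.

**Computation.** The single-step and step-down procedures cost the same as those of BNR. Corollary 4.2 is a statistical statement only, since general closed testing may take exponential time.

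## Appendix A. Smoothing of order statistics

Let $\psi(y)=1/(1+e^{-y})$. We have $\psi''=\psi'(1-2\psi)$, $\psi'''=\psi'(1-6\psi')$ and $\psi''''=\psi''(1-12\psi')$. Hence
$$|\psi^{(q)}|\le2\psi'\quad(1\le q\le4),\qquad \psi'(y+w)\le e^{|w|}\psi'(y). \tag{2}$$

Fix $\beta>0$. For $g:\mathbb R^p\to\mathbb R$ and $I\in\{1,\dots,p\}^r$, put
$$M_Ig(x)=\sup_{\|v\|_\infty\le1/\beta}|\partial_Ig(x+v)| .$$
Call $g$ *$(\beta,a)$-regular* if it is $C^4$, is 1-Lipschitz for $\|\cdot\|_\infty$, and satisfies
$$\sum_{I\in\{1,\dots,p\}^r}M_Ig(x)\le a\beta^{r-1}\qquad\text{for all }x\text{ and }1\le r\le4 .$$
Below, $P$ ranges over the partitions of $\{1,\dots,r\}$, and $I_b$ is the subtuple of $I$ indexed by a block $b\in P$.

**Lemma A.1.** *If $F,g_1,\dots,g_q$ are $(\beta,a)$-regular with $a\ge1$, then $F(g_1,\dots,g_q)$ is $(\beta,15a^5)$-regular.*

*Proof.* The Lipschitz property is clear. The map $g=(g_1,\dots,g_q)$ sends the ball of radius $1/\beta$ around $x$ into the ball of the same radius around $g(x)$. By Faà di Bruno's formula,
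$$\sum_IM_I(F\circ g)(x)\le\sum_P\ \sum_{k=(k_b)_{b\in P}}M_kF(g(x))\prod_{b\in P}\sum_{I_b}M_{I_b}g_{k_b}(x)\le\sum_Pa\beta^{|P|-1}\,a^{|P|}\beta^{r-|P|}.$$
There are at most 15 partitions. ∎

We only compose a bounded number of layers, so $a$ will always be universal, and we simply say *$\beta$-regular*. The maps $x\mapsto\pm x_i$ are regular. Regularity is preserved by changing sign and by adding constants.

**Lemma A.2.** *For $1\le k\le p$, let $y_k(x)$ be the unique solution $y$ of*
$$\sum_{i=1}^p\psi(\beta(x_i-y))=k-\tfrac12 .$$
*Then $y_k$ is $\beta$-regular, with a constant independent of $k$ and $p$. It differs from the $k$-th largest entry of $x$ by at most $\log(2p)/\beta$.*

*Proof.* By scaling, take $\beta=1$. Let $z$ be the $k$-th largest entry. For $y\ge z+\log(2p)$, the sum is at most $k-1+p/(2p+1)<k-\frac12$. For $y\le z-\log(2p)$, it is at least $k-k/(2p+1)>k-\frac12$. This proves the approximation.

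By the implicit function theorem, $y=y_k$ is smooth and
$$\partial_iy=\pi_i:=\psi'(x_i-y)\Big/\sum_l\psi'(x_l-y).$$
Since $\pi$ is a probability vector, $y$ is 1-Lipschitz. By (2), $\pi_i(x+v)\le e^4\pi_i(x)$ whenever $\|v\|_\infty\le1$.

Let $N_r=\sup_x\sum_IM_Iy(x)$, the sum being over $r$-tuples. Then $N_1\le e^4$. For $r\ge2$, differentiating the defining equation gives
$$\sum_i\sum_P\psi^{(|P|)}(x_i-y)\prod_{b\in P}\partial_{I_b}(x_i-y)=0 .$$
The one-block partition contributes $-\partial_Iy\sum_i\psi'(x_i-y)$. By (2),
$$|\partial_Iy|\le2\sum_i\pi_i\sum_{|P|\ge2}\ \prod_{b\in P}|\partial_{I_b}(x_i-y)| .$$
Therefore $N_r\le2e^4\sum_{|P|\ge2}\prod_{b\in P}(1+N_{|b|})$. All these blocks have size less than $r$, so induction concludes. ∎

In particular, $y_1$ and $y_p$ are regular approximations of the maximum and the minimum. For $k\le|A|$, the quantity $|x|_{(k:A)}$ is the $k$-th largest entry of $(x_A,-x_A)$. It is thus within $\log(4m)/\beta$ of the regular function $y_k(x_A,-x_A)$.

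## Appendix B. Comparison of regular functions

Let $g:\mathbb R^m\to\mathbb R$ be $\beta$-regular. Put $f_s=\psi(\beta(g-s))$ and $\dot f_s=-\partial_sf_s$, so that $0\le\dot f_s\le\beta/4$. Faà di Bruno's formula, (2) and the Lipschitz property of $g$ give
$$\sum_{I\in\mathbb N_m^r}M_If_s(x)\le C\beta^{r-1}\dot f_s(x),\qquad1\le r\le4. \tag{3}$$
Thus all derivatives in $x$ are dominated by the derivative in the threshold.

We use this through the following fact. Suppose that $H(t,s)$ satisfies $|\partial_tH|\le-h\,\partial_sH+\zeta$ for $0<t<1$, with $h,\zeta\ge0$. Differentiating $H(t,s+ht)$ and $H(1-t,s+ht)$ in $t$ gives
$$H(1,s+h)\le H(0,s)+\zeta,\qquad H(0,s+h)\le H(1,s)+\zeta. \tag{4}$$

**Lemma B.1.** *Let $Y_1,\dots,Y_n$ be independent centered vectors in $\mathbb R^m$, with sum $W$. Suppose that*
$$\|Y_j\|_\infty\le b\le\frac1{6\beta},\qquad\max_i\sum_j\mathbb EY_{ij}^4\le\kappa,\qquad\|\mathrm{Cov}(W)-\Sigma\|_{\max}\le\Delta_0 .$$
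*Let $h=C\{\beta^3\kappa+\beta(\Delta_0+\sqrt{\kappa L}+b^2L)\}$. Then, for all $s$,*
$$\mathbb Ef_{s+h}(W)\le\mathbb Ef_s(Z)+\beta h(mn)^{-10},$$
*and the same holds with $W$ and $Z$ exchanged. If instead $W$ is centered Gaussian with $\|\mathrm{Cov}(W)-\Sigma\|_{\max}\le\Delta_0$, both inequalities hold with $h=C\beta\Delta_0$.*

*Proof.* Let $w_1,\dots,w_n$ be i.i.d., independent of everything else, with density proportional to $(1+w)^{-1/2}(3-w)^{1/2}$ on $(-1,3)$. Put $\tau(w)=(1+w)(3-w)/2\in[0,2]$. Integration by parts gives
$$\mathbb E[w\varphi(w)]=\mathbb E[\tau(w)\varphi'(w)]$$
for smooth $\varphi$. Taking $\varphi=1,w,w^2$ shows that $\mathbb Ew=0$ and $\mathbb E\tau(w)=\mathbb Ew^2=\mathbb Ew^3=1$. So $Y_j'=w_jY_j$ has the same moments as $Y_j$ up to order three. Let $W'=\sum_jY'_j$.

*Step 1: from $W$ to $W'$.* Form $W_t$ by taking the $j$-th summand to be $Y'_j$ with probability $t$ and $Y_j$ otherwise, independently over $j$. Let $W_t^{(j)}$ omit the $j$-th summand, and let $H(t,s)=\mathbb Ef_s(W_t)$. Then
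$$\partial_tH=\sum_j\mathbb E\big[f_s(W_t^{(j)}+Y'_j)-f_s(W^{(j)}_t+Y_j)\big].$$
Expand around $W_t^{(j)}$. The terms of order at most three cancel.

All summands have norm at most $3b$, and $6b\le1/\beta$. Hence
$$\sup_{\|v\|_\infty\le3b}|\partial_If_s(W_t^{(j)}+v)|\le M_If_s(W_t),$$
and the left side is independent of $(Y_j,Y_j')$. It follows that
$$|\partial_tH|\le C\sum_{I\in\mathbb N_m^4}\mathbb E[M_If_s(W_t)]\sum_j\mathbb E|Y_{i_1j}Y_{i_2j}Y_{i_3j}Y_{i_4j}| .$$
The inner sum is at most $\kappa$, by the arithmetic–geometric mean inequality. By (3), $|\partial_tH|\le-C\beta^3\kappa\,\partial_sH$, and (4) applies with $\zeta=0$.

*Step 2: from $W'$ to $Z$.* Take $Z$ independent of $W'$. Now let $W_t=\sqrt t\,W'+\sqrt{1-t}\,Z$ and $H(t,s)=\mathbb Ef_s(W_t)$. Integrating by parts in $Z$ and in each $w_j$ gives
$$\partial_tH=\tfrac12\mathbb E\langle\Gamma-\Sigma,\nabla^2f_s(W_t)\rangle,\qquad\Gamma=\sum_j\tau(w_j)Y_jY_j^\top .$$
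We have $\mathbb E\Gamma=\mathrm{Cov}(W)$. Each entry of $\Gamma$ is a sum of independent terms bounded by $2b^2$, with total variance at most $4\kappa$.

Let $\Delta=\Delta_0+C(\sqrt{\kappa L}+b^2L)$. Bernstein's inequality and a union bound give
$$\mathbb P\big(\|\Gamma-\Sigma\|_{\max}>(1+y)\Delta\big)\le(mn)^{-10}e^{-y},\qquad y\ge0 .$$
So $\mathbb E(\|\Gamma-\Sigma\|_{\max}-\Delta)_+\le\Delta(mn)^{-10}$. By (3),
$$|\partial_tH|\le C\beta\,\mathbb E\big[\|\Gamma-\Sigma\|_{\max}\,\dot f_s(W_t)\big]\le-C\beta\Delta\,\partial_sH+C\beta^2\Delta(mn)^{-10}.$$
Apply (4) and add the shifts of the two steps. For Gaussian $W$, use Step 2 alone, with $\Gamma=\mathrm{Cov}(W)$. ∎

**The event $\Omega_0$.** Let $\xi_j=(\xi_{ij})_i$ and $S=n^{-1/2}\sum_j\xi_j$. By (SG), $\mathbb E\xi_{ij}^4\le2B^4$, and
$$q:=\mathbb P(\|\xi_j\|_\infty>CB\sqrt L)\le(mn)^{-10}$$
for a large enough $C$. Let $\tilde\xi_j$ equal $\xi_j$ when $\|\xi_j\|_\infty\le CB\sqrt L$, and $0$ otherwise. By Cauchy–Schwarz, this truncation changes means by at most $\sqrt q$ and second moments by at most $2B^2\sqrt q$.

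Let $\Omega_0$ be the event on which no $\xi_j$ is truncated and
$$\|S\|_\infty\le C\sqrt L,\qquad\Big\|\frac1n\sum_j\xi_j\xi_j^\top-\Sigma\Big\|_{\max}\le CB^2\sqrt{\frac Ln},\qquad\max_i\frac1n\sum_j\xi_{ij}^4\le CB^4 .$$
Apply Bernstein's inequality to the truncated variables. At confidence $1-e^{-CL}$, the deviations in the three quantities are of respective orders
$$\sqrt L+\frac{BL^{3/2}}{\sqrt n},\qquad B^2\Big(\sqrt{\frac Ln}+\frac{L^2}n\Big),\qquad B^4\Big(\sqrt{\frac Ln}+\frac{L^3}n\Big).$$
Since $B^4L^3\le n$, a union bound gives $\mathbb P(\Omega_0^c)\le(mn)^{-6}$ for suitable constants.

**Proposition B.2.** *Let $g$ be $\beta$-regular, with $\sqrt L\le\beta\le c\sqrt n/(B\sqrt L)$, and let*
$$h=C\big(B^4\beta^3/n+B^2\beta\sqrt{L/n}\big).$$
*For all $s\in\mathbb R$ and $\ell\ge0$,*
$$\mathbb P\big(g(U')>s+h+4\ell/\beta\big)\le\mathbb P(g(U)>s)+4e^{-\ell}+(mn)^{-5}.$$

*Proof.* We compare each of $T^\circ$ and $T^*$ with $Z$, using Lemma B.1 with
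$$b=CB\sqrt{L/n},\qquad\kappa=CB^4/n,\qquad\Delta_0=CB^2\sqrt{L/n}.$$
Since $b^2L\le CB^2\sqrt{L/n}$, the resulting shift has the stated order. Also $\beta h\le Cn$, so the additive error is at most $(mn)^{-6}$.

For $T^\circ$, take $Y_j=n^{-1/2}(\tilde\xi_j-\mathbb E\tilde\xi_j)$. On $\Omega_0$ we have $|\hat\sigma_i/\sigma_i-1|\le CB^2\sqrt{L/n}\le1/2$ for all $i$. Hence $\|T^\circ-W\|_\infty\le CB^2L/\sqrt n$ on $\Omega_0$. Because $g$ is 1-Lipschitz and $\beta\ge\sqrt L$, this difference is absorbed in $h$, at the cost of $\mathbb P(\Omega_0^c)$.

For $T^*$, fix a sample in $\Omega_0$. The residuals sum to zero and satisfy
$$\|r_j\|_\infty\le CB\sqrt L,\qquad\max_i\frac1n\sum_jr_{ij}^4\le CB^4,\qquad\Big\|\frac1n\sum_jr_jr_j^\top-\Sigma\Big\|_{\max}\le\Delta_0 .$$
So the lemma applies with $W=T^*$ for each of the three bootstrap schemes.

To pass to probabilities, use
$$\mathbf 1\{g>s+\ell/\beta\}-e^{-\ell}\le f_s\le\mathbf 1\{g>s-\ell/\beta\}+e^{-\ell}.$$
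Each comparison with $Z$, in either direction, then has shift $h+2\ell/\beta$ and error at most $2e^{-\ell}+2(mn)^{-6}$. Chain two comparisons and enlarge $C$. ∎

## Appendix C. Proofs of the main results

### C.1 Proof of Theorem 3.1

Let $D(x)=\max_k(|x|_{(k:A)}-u_k)$, over those $k\le|A|$ for which $u_k$ is finite. If there is no such $k$, the result is trivial. Otherwise $J_U(A,u+s)=\mathbb P(D(U)>s)$.

Take $\beta=L/\varepsilon_n$. Let $g$ be the smooth maximum $y_1$ of the functions $y_k(x_A,-x_A)-u_k$. By Lemmas A.1 and A.2, $g$ is $\beta$-regular and $|g-D|\le C\varepsilon_n$.

This $\beta$ is admissible in Proposition B.2, because $\beta B\sqrt{L/n}=\varepsilon_n/B\le c_0$. Moreover,
$$B^4\beta^3/n=B^2\beta\sqrt{L/n}=\varepsilon_n .$$
Taking $\ell=6L$ proves (i), with some constant $C$ in place of $C_1$.

For (ii), note that $z\mapsto D(\Sigma^{1/2}z)$ is 1-Lipschitz for the Euclidean norm. By Gaussian isoperimetry (Borell, 1975), $J_Z(A,u)\le a'$ implies $J_Z(A,u+r)\le\bar\Phi(\bar\Phi^{-1}(a')+r)$ for $r\ge0$. The normal hazard rate exceeds $1/3$ to the right of $\bar\Phi^{-1}(3/4)$. So this bound is at most $a'e^{-r/3}$ when $a'\le3/4$.

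Apply (i) from $U$ to $Z$, then this inequality with $r=\varepsilon_n$, then (i) from $Z$ to $U'$. We get
$$J_{U'}\big(A,u+(2C+1)\varepsilon_n\big)\le(a+\delta)e^{-\varepsilon_n/3}+\delta .$$
The right side is at most $a-\delta$, since
$$a(1-e^{-\varepsilon_n/3})\ge(mn)^{-3}n^{-1/4}/4\ge3\delta .$$
Take $C_1=2C+1$. ∎

### C.2 Proof of Theorem 3.2

Write $\epsilon=\varepsilon_n'$ and $\mathrm s(x)=(|x|_{(k:A)})_{k\le|A|}$. Choose $r_0=C\sqrt L$ so that $\mathbb P(\|Z\|_\infty>r_0)\le(mn)^{-5}$.

Let $\mathcal G$ be the set of nonincreasing sequences of length $|A|$ with entries in $\epsilon\mathbb Z\cap[0,r_0]$. Such a sequence is determined by how many of its entries take each value. Hence $\log|\mathcal G|\le CL^{3/2}/\epsilon$.

Fix a closed set $F\subset\mathbb R^{|A|}$. Let $\mathcal G_F$ consist of the points of $\mathcal G$ within sup-distance $\epsilon$ of $F$, and put
$$d(x)=\min_{z\in\mathcal G_F}\ \max_k\big|\,|x|_{(k:A)}-z_k\big| .$$
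If $\mathrm s(Z)\in F$ and $\|Z\|_\infty\le r_0$, rounding down shows that $\mathcal G_F$ is nonempty and $d(Z)\le\epsilon$. So (5) below is immediate when $\mathcal G_F$ is empty.

Otherwise, take $\beta=L^{3/2}/\epsilon^2$. Smooth the order statistics, the maximum (over $k$ and both signs) and the minimum by Lemma A.2. This gives a $\beta$-regular $g$ with $|g-d|\le C\epsilon$. We have
$$B^4\beta^3/n=\epsilon,\qquad B\beta\sqrt{L/n}\le B^2\beta\sqrt{L/n}\le\epsilon^{3/2}.$$
So Proposition B.2 applies with $h\le C\epsilon$. Taking $\ell=6L$ and passing to complements, we obtain
$$\mathbb P(\mathrm s(Z)\in F)\le\mathbb P\big(\mathrm{dist}_\infty(\mathrm s(U),F)\le C\epsilon\big)+\delta/2. \tag{5}$$

Since (5) holds for every closed $F$, Strassen's (1965) theorem gives a coupling with $\mathbb P(\|\mathrm s(Z)-\mathrm s(U)\|_\infty>C\epsilon)\le\delta/2$. Do the same for $U'$, and glue the two couplings along $\mathrm s(Z)$. ∎

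### C.3 Proof of Theorem 4.1

The maxima defining the calibrations are attained, by left-continuity. Define the deterministic value
$$\lambda^\dagger=\max\{\lambda:J_\circ(\mathcal H_0,u(\lambda)+2\varepsilon-\rho)\le\alpha-\delta\}.$$
On $\Omega_0$ we have $J_*(\mathcal H_0,u(\hat\lambda(\mathcal H_0))+\varepsilon+\rho)\le\alpha$. Theorem 3.1(ii) holds there for all threshold vectors at once, and $\varepsilon+\rho+C_1\varepsilon_n\le2\varepsilon-\rho$. Hence $\hat\lambda(\mathcal H_0)\le\lambda^\dagger$, and
$$\hat v(\mathcal H_0)\ge u(\lambda^\dagger)+2\varepsilon-\rho\qquad\text{on }\Omega_0 .$$
It follows that the event
$$E=\{|T|_{(k:\mathcal H_0)}\le\hat v_k(\mathcal H_0)\text{ for all }k\le|\mathcal H_0|\}$$
has probability at least $1-(\alpha-\delta)-\mathbb P(\Omega_0^c)\ge1-\alpha$.

The rest of (i) is the argument of BNR. The vector $\hat v(A)$ is nondecreasing in $A$. On $E$, the inclusion $\mathcal H_0\subset A^{(j-1)}$ therefore implies $\mathcal H_0\subset A^{(j)}$. So on $E$ both procedures use thresholds at least $\hat v(\mathcal H_0)$.

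For (ii), Theorem 3.1(ii) gives $J_*(A,u(\lambda^\circ(A))+C_1\varepsilon_n)\le\alpha$ on $\Omega_0$. Since $\hat u+\varepsilon\ge u+C_1\varepsilon_n$, we get $\hat\lambda(A)\ge\lambda^\circ(A)$. The bound on $\hat v(A)$ follows from $\rho\le\varepsilon$. ∎

### C.4 Proofs of Corollaries 4.2 and 4.3

*Corollary 4.2.* By Theorem 3.2, symmetry and monotonicity, on $\Omega_0$ we have, for all $A$ and $s$,
$$\mathbb P\big(G_A(|T_A^\circ|-2\varepsilon)>s\big)-\delta\le\mathbb P\big(G_A(|T_A^*|-\varepsilon)>s\big)\le\mathbb P\big(G_A(|T^\circ_A|)>s\big)+\delta .$$
The right inequality gives the upper bound on $\hat c_A$. The left one shows that $\hat c_A$ is at least the $(1-\alpha-\delta)$-quantile of $G_A(|T^\circ_A|-2\varepsilon)$. So $\mathcal H_0$ is rejected with probability at most $\alpha+2\delta$. When it is not rejected, $V(R)\ge|R\cap\mathcal H_0|$ for all $R$. ∎

*Corollary 4.3.* Let $A=\mathcal H_0$. Let $E_t$ be the set of $z_A$ for which $V(z;R)<|R\cap A|$ for some $R$, when all coordinates of $z$ outside $A$ equal $t$. Each $E_t$ is symmetric and increasing, and $E_t$ grows with $t$.

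Letting $\theta_i\to\infty$ outside $A$ in the Gaussian model shows that $\mathbb P(|Z_A|\in E_t)\le\alpha$. The same bound then holds for $E=\bigcup_tE_t$.

An error on the data implies $(|T_A^\circ|-C_2\varepsilon_n')_+\in E$. Under the coupling of Theorem 3.2, this implies $|Z_A|\in E$, outside an event of probability $\delta$. ∎

### C.5 Proof of Proposition 5.1

Apply Theorem 3.1(ii) to threshold vectors with a single finite entry. This gives
$$|q_k^U(\lambda)-q^{U'}_k(\lambda)|\le C_1\varepsilon_n\qquad\text{for all }k\text{ and }(mn)^{-2}<\lambda\le1/2 .$$
So Theorem 4.1 applies with $\rho=C_1\varepsilon_n$, taking for $u$ the balanced template of $T^\circ$. This proves JER control.

Now work on $\Omega_0$, with $\lambda$ in the same range. Comparison with $Z$ shows that $0\le\hat u_k(\lambda)\le C\sqrt L$. Group the ranks $k$ by the value of $\lfloor\hat u_k(\lambda)/\varepsilon\rfloor$. There are at most $C\sqrt L/\varepsilon$ groups.

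Let $k_0$ be the smallest rank of a group. Outside an event of bootstrap probability at most $\lambda$, every $k$ in that group satisfies
$$|T^*|_{(k)}\le|T^*|_{(k_0)}\le\hat u_{k_0}(\lambda)\le\hat u_k(\lambda)+\varepsilon .$$
Hence $J_*(\mathbb N_m,\hat u(\lambda)+\varepsilon)\le C\lambda\sqrt L/\varepsilon$.

The value $\lambda=c\alpha\varepsilon/\sqrt L$ lies in the permitted range, because $\alpha\varepsilon\ge n^{-5/4}$ and $L\le n^{1/3}$. So $\hat\lambda(A)\ge\hat\lambda(\mathbb N_m)\ge c\alpha\varepsilon/\sqrt L$ for all $A$, and the bound follows. ∎

### C.6 Proof of Theorem 5.2

Assume that $A$ is nonempty and, at first, that $1/n\le\lambda\le1/2$. Say that $x$ *crosses at $\lambda$* if $|x|_{(k:A)}>u_k(\lambda)$ for some $k\le|A|$.

Put $\nu(v)=2m\bar\Phi(v)/\lambda$ and $r_0=3\sqrt L$. Let $\bar v\le2\sqrt L$ solve $\nu(\bar v)=1/2$. The normal hazard rate is at most $r_0$ on $(-\infty,\bar v]$, so
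$$\nu(v-w)\le e^{r_0w}\nu(v)\qquad(v\le\bar v,\ w\ge0). \tag{6}$$

Let $N(v)$ be the number of entries of $z=(x_A,-x_A)$ that exceed $v$. With $Q=\log(L/\eta)$ and $\gamma=Cr_0Q/\eta$, define the smoothed count
$$\tilde N(v)=\sum_i\psi(\gamma(z_i-v))=\mathbb E\,N(v+\Lambda/\gamma),$$
where $\Lambda$ is a standard logistic variable. Let $\mathcal V$ be the grid of mesh $\eta/(8r_0)$ in $[-1,\bar v]$, so that $|\mathcal V|\le CL/\eta$. Put
$$D(x)=\max_{v\in\mathcal V}g_v(x),\qquad g_v=\gamma^{-1}\log\big(\tilde N(v)/\nu(v)\big).$$

*If $x$ does not cross at $\lambda$, then $D(x)\le\eta/(4\gamma)$.* In this case $N(v)\le\nu(v)$ for $v\ge0$. The same holds for $v<0$, since there $\nu(v)\ge2m$. By (6), for $v\in\mathcal V$,
$$\tilde N(v)\le\nu(v)\,\mathbb Ee^{r_0|\Lambda|/\gamma}\le e^{\eta/4}\nu(v).$$

*If $x$ crosses at $(1-\eta)\lambda$, then $D(x)\ge\eta/(2\gamma)$.* Let $k$ be a crossing rank and $v_1=|x|_{(k:A)}\wedge\bar v$. Then $\nu(v_1)\le(1-\eta)k$, and at least $k$ entries of $z$ are at least $v_1$. Choose $v\in\mathcal V$ with $\eta/(8r_0)\le v_1-v\le\eta/(4r_0)$. By (6) and the choice of $\gamma$,
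$$\nu(v)\le ke^{-3\eta/4},\qquad\tilde N(v)\ge k\,\psi\big(\gamma\eta/(8r_0)\big)\ge ke^{-\eta/4}.$$

Each $g_v$ is $\beta$-regular for every $\beta\ge\gamma$. Indeed, $\psi'\le\psi$, so $\tilde N(v)$ changes by a factor at most $e^{\gamma t}$ when $z$ moves by $t$ in sup-norm. By (2), its derivatives of order $r\le4$ satisfy $\sum_IM_I\tilde N(v)\le C\gamma^r\tilde N(v)$. Faà di Bruno's formula for the logarithm then gives the claim.

Let $g$ be the smooth maximum $y_1$ of the $g_v$, with $\beta=C\gamma Q/\eta$, and let $\ell=\log(16/\eta)$. For a large enough $C$,
$$2\sup|g-D|+4\ell/\beta\le\eta/(16\gamma).$$
The shift $h$ of Proposition B.2 satisfies
$$\frac{\gamma h}\eta\le C\Big(\frac{B^4L^2Q^7}{n\eta^8}+\frac{B^2L^{3/2}Q^3}{\eta^4\sqrt n}\Big)\le\frac1{16}$$
when $C_3$ is large enough. The same condition makes $\beta$ admissible. The total shift is therefore smaller than the gap $\eta/(4\gamma)$ between the two cases above. Proposition B.2 yields (1), with error $\eta/4+(mn)^{-5}\le\eta/2$.

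For $\lambda<1/n$, use monotonicity and the case $\lambda=1/n$, $U=Z$. The left side of (1) is then at most $J_Z(A,u(1/n))+\eta/2$. By Hommel's (1983) inequality, $J_Z(A,u(1/n))\le(1+\log m)/n\le\eta/2$. This proves (1).

Finally, (1) shows that on $\Omega_0$,
$$\tilde\lambda(\mathcal H_0)\le\max\{\lambda\le1/2:\ J_\circ(\mathcal H_0,u((1-\eta)\lambda))\le\alpha+\eta\}.$$
The right side is deterministic, and we conclude as in Section C.3. ∎
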